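\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Definition}[equation]{Definition}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\cInd}{\operatorname{c-Ind}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\tP}{\widetilde P}
\newcommand{\tH}{\widetilde H}
\newcommand{\tJ}{\widetilde J}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title{Semisimple types of $\mathrm G_2(F)$ without triality}
\author{Claude}
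\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Blasco and Blondel on the
supercuspidal representations of $\mathrm G_2(F)$ induced from semisimple
types, in residual characteristic $p\ne2,3$. It rests on a few computations
with $8\times8$ matrices over $F$.
\end{abstract}

\section*{Introduction}

Let $F$ be a non-archimedean local field of residual characteristic $p$.
Types built on simple or semisimple characters were introduced by
C.~J.~Bushnell and P.~C.~Kutzko for general linear groups \cite{BK}, and by
S.~Stevens for classical groups \cite{S1,S2}. For $p\neq2,3$, L.~Blasco and
C.~Blondel defined such types in $\mathrm G_2(F)$. Their main result
\cite[Th\'eor\`eme 4.3]{BB} says that, under a maximality condition, the
representation compactly induced from such a type is irreducible and
supercuspidal.

Their proof descends from $\mathrm{GL}_8$ to $\mathrm{SO}_8$ and then to
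$\mathrm G_2$ by two Glauberman correspondences. It requires a classification
of strata by composition subalgebras, extension theorems for norms, explicit
formulas for triality, the transfer of characters, a multiplicity one theorem
and the intertwining of $\beta$-extensions. It also relies on the
intertwining theorems of \cite{S1,S2}.

We prove the same theorem (Theorem \ref{main}) without any of these. From the
theory of semisimple characters we take only the definitions and the fact that
the group $\tJ$ normalises these characters. The proof applies to the
restriction of any semisimple character attached to the stratum, invariant
under triality or not, and to any extension of its Heisenberg representation.

The closest other work concerns the construction of J.-K.~Yu \cite{Y}, for
which irreducibility is proved in \cite{F,FS,T}. Those types are defined from
different data, so that a comparison would be needed to apply these results
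here (see \cite{MY} for general linear groups, and \cite{BN} for the behaviour
of Yu's characters on fixed-point subgroups). Their construction and study use
factorisations into generic characters, groups attached to concave functions
over a splitting field, Moy--Prasad isomorphisms and Weil representations.
We use none of these either. We do borrow several ideas, credited in the
outline that follows.

Section \ref{s:strata} shows that the element $\beta$ of a semisimple stratum
is a sum of at most two commuting elements of the Lie algebra which are good,
in the sense of R.~Howe and J.~Adler \cite{H,A}, for the whole matrix algebra.
If two are needed, the centraliser of $\beta$ is a torus. This replaces the
classification of strata. All later estimates come from two polynomials in
$\ad b$, for $b$ good.

The Cayley transform does not take values in $\mathrm G_2(F)$
\cite[\S2.3]{BB}, and this is why the Lie algebra is avoided in
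\cite[\S3]{BB}. In Section \ref{s:log} we go in the opposite direction, by
projecting the group orthogonally onto its Lie algebra. This map is the
quasi-logarithm of \cite{BR} and \cite[\S1.8]{KV}; see also
\cite[Appendix C]{BKV}. We prove the little that we need about it.

Section \ref{s:char} bounds the intertwining of semisimple characters by
Howe's method of successive conjugations \cite{H,A,Y}, and proves one lemma on
Heisenberg representations. Section \ref{s:cusp} concludes. The idea of
confining an intertwining operator to an eigenspace of the Heisenberg
representation is due to J.~Fintzen \cite{F}. We follow Fintzen and
D.~Schwein \cite{FS} in disposing of the action of a unipotent radical by
commutators. By Section \ref{s:strata}, this is needed only when $\beta$ is
zero or good. Stevens had already observed that the choice of the extension
rarely matters \cite[Introduction]{S2}.

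Propositions \ref{eta} and \ref{kappa} are included to make the construction
of the types independent of \cite{BB}. The proof of the theorem does not use
them.

\section{Semisimple strata and good elements}\label{s:strata}

\subsection{Notation for $\mathrm G_2$}

Let $\fo$, $\fp$ and $\mathbb F_q$ be the ring of integers of $F$, its maximal
ideal and its residue field. We assume $p\ge5$. Let $V$ be the octonion
algebra over $F$ and $A=\End_F(V)$. Let $G\subset A^\times$ be the group of
automorphisms of $V$, and $\fg\subset A$ its Lie algebra, made of the
derivations. We write ${}^gX=gXg^{-1}$, $[X,Y]=XY-YX$ and
$(g,h)=ghg^{-1}h^{-1}$. A subscript $b\in A$ denotes a centraliser, as in
$A_b$ and $G_b$. We fix a character $\psi$ of $F$, trivial on $\fp$ but not on
$\fo$, and define functions $\psi_b(h)=\psi(\tr(b(h-1)))$ on $A^\times$.

The following facts can be read off the root system.
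\begin{itemize}
\item[(R1)] The weights of a maximal torus in $V$ are $0$, twice, and the six
short roots. The difference of two weights is $0$, a root or twice a root.
\item[(R2)] Two non-proportional roots generate a subgroup of index at most
$3$ in the root lattice. The Cartan integers have absolute value at most $3$.
\end{itemize}

\subsection{Notation for strata}

Let $\Lambda$ be a lattice sequence in $V$ corresponding to a rational point
of the building of $G$ \cite{GY}. It defines a filtration
$(\fa_k)_{k\in\mathbb Z}$ of $A$, with valuation $\nu$. The dual of $\fa_k$
for $\psi(\tr(XY))$ is $\fa_{1-k}$. Put $\tP=\fa_0^\times$ and
$\tP^k=1+\fa_k$ for $k\ge1$. Removing the tilde from a subgroup of $A^\times$
means intersecting it with $G$. Let $v$ be the valuation of $\overline F$
extending $\nu|_F$.

We recall the definitions of \cite[\S2.1]{S2} and \cite[\S6]{SS}, which make
sense for any lattice sequence in any vector space. A stratum
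$[\Lambda,n,m,b]$ with $0\le m<n=-\nu(b)$ is \emph{pure} if $F[b]$ is a field
whose multiplicative group normalises $\Lambda$. It is \emph{simple} if
moreover every $X\in\fa_0$ with $[b,X]\in\fa_{-m}$ lies in $A_b+\fa_1$. The
stratum $[\Lambda,m,m,0]$ is \emph{null}. Equivalence of strata is congruence
of the elements $b$ modulo $\fa_{-m}$. Among equivalent pure strata, a simple
one has minimal degree $[F[b]:F]$ (\cite[(2.4.1)]{BK}, \cite[\S6]{SS}).

A stratum is \emph{semisimple} if it is null, or if $n=-\nu(b)$ and the
primary decomposition $V=\bigoplus V^i$, $b=\sum b_i$, has these properties:
it splits $\Lambda$; each block $b_i$ defines a simple or null stratum in
$V^i$, with the same $m$; and for $i\ne j$ the stratum defined by $b_i+b_j$ in
$V^i\oplus V^j$ is not equivalent to a simple or null one.

We fix a semisimple stratum $[\Lambda,n,0,\beta]$ with $\beta\in\fg$. By
definition,
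\begin{equation}\label{spectral}
\nu(z)=\min\{v(\mu):\mu\text{ an eigenvalue of }z\}\qquad(z\in F[\beta]).
\end{equation}
In the rest of this section $\beta\neq0$. Since $\beta$ is skew and kills the
unit of $V$, its characteristic polynomial is $\xi^2f(\xi^2)$ with $f$ cubic.
As $p\ge5$, the eigenvalues are separable over $F$. So $\beta$ is
diagonalisable over $\overline F$, and lies in the Lie algebra of a maximal
$F$-torus $T$ of $G$ \cite[9.1, 11.8, 18.2]{B}. Roots in this section are
absolute roots of $T$.

\subsection{Good elements}

\begin{Definition}
A non-zero element $b\in\fg$ is \emph{good of level $t$} if it is
diagonalisable over $\overline F$, if $\nu(b)=-t$, and if all non-zero
eigenvalues of $\ad b$ on $A$ have valuation $-t$.
\end{Definition}

\begin{Lemma}\label{good}
Let $b$ be good of level $t$. The projector $\pi_b$ of $A$ onto $A_b$ along
$[b,A]$ belongs to $F[\ad b]$, and there is $\sigma_b\in F[\ad b]$ such that
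\[
X-\pi_bX=[b,\sigma_bX]=\sigma_b[b,X],\qquad
\pi_b\fa_k\subset\fa_k,\qquad \sigma_b\fa_k\subset\fa_{k+t}.
\]
\end{Lemma}

\begin{proof}
Let $R(\xi)=\prod(1-\xi/\mu)\in F[\xi]$, the product being over the non-zero
eigenvalues of $\ad b$, with multiplicities. Evaluate $R(\xi)$ and
$(1-R(\xi))/\xi$ at $\ad b$ to get $\pi_b$ and $\sigma_b$. The inclusions hold
because the coefficient of $\xi^i$ in $R$ has valuation at least $it$.
\end{proof}

\begin{Proposition}\label{dec}
We can write $\beta=\gamma+c$, with $\gamma,c\in\fg\cap F[\beta]$ and $c$ good
of some level $s$, so that one of the following holds:
\begin{itemize}
\item[\rm(I)] $\gamma=0$, $s=n$, and at most one pair of roots vanishes at
$\beta$;
\item[\rm(II)] $\gamma$ is good of level $n>s$, $F[\gamma]\ne F[\beta]$, and
no root vanishes at $\beta$.
\end{itemize}
The non-zero eigenvalues of $\beta$ have valuation at most $-s$.
\end{Proposition}

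\begin{proof}
By \eqref{spectral} and (R1), the minimum of $v(\alpha(\beta))$ over all roots
is $-n$. By (R2), at most one pair $\pm\alpha$ has $v(\alpha(\beta))>-n$. If
there is none, or if $\alpha(\beta)=0$, then $\beta$ is good by (R1). This is
case (I).

Otherwise put $s=-v(\alpha(\beta))$, $c=\frac12\alpha(\beta)H_\alpha$ and
$\gamma=\beta-c$, where $H_\alpha$ is the coroot. The pair $\pm\alpha$ is
unique, hence Galois stable, so $c\in\fg$. By (R1), $\beta$ separates the
weights of $V$, so $c\in F[\beta]$. By (R2), the non-zero values of roots at
$c$ have valuation $-s$. The roots $\pm\alpha$ vanish at $\gamma$, so
$F[\gamma]\neq F[\beta]$, and the other roots take values of valuation $-n$
there. Thus $c$ and $\gamma$ are good, by (R1) and \eqref{spectral}. The last
assertion holds because non-zero weights are roots.
\end{proof}

\subsection{The critical exponent}

The next lemma checks that $\gamma$ may be used in the definition of
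semisimple characters.

\begin{Lemma}\label{crit}
Let $0\le m<n$. The stratum $[\Lambda,n,m,\beta]$ is semisimple if and only if
$m<s$; in particular $s\ge1$. In case {\rm(II)}, the stratum
$[\Lambda,n,m,\gamma]$ is semisimple.
\end{Lemma}

\begin{proof}
Let $(b,t)$ be $(\beta,s)$ or, in case (II), $(\gamma,n)$. We claim that
\begin{equation}\label{est}
[b,X]\in\fa_k\quad\Longrightarrow\quad X\in A_b+\fa_{k+t}.
\end{equation}
For $b$ good this is Lemma \ref{good}. For $b=\beta$ in case (II), write
$X=X'+X''$ with $X'=\pi_\gamma X$. Then $[c,X']=[\beta,X']$ and $[\beta,X'']$
lie in $\fa_k$. Hence $X'\in\pi_cX'+\fa_{k+s}$, with $\pi_cX'\in A_\beta$.
Also $X''=\sigma_\gamma[\beta,X'']-\sigma_\gamma[c,X'']$, which forces
$X''\in\fa_{k+n}$ because $s<n$.

Let $m<t$. By \eqref{spectral}, the primary decomposition of $b$ splits
$\Lambda$ and its non-zero blocks define pure strata. These are simple by
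\eqref{est}. Suppose that $b_i+b_j\equiv\delta\pmod{\fa_{-m}}$, where $i\ne j$
and $\delta$ defines a simple or null stratum. Work in $\End_F(V^i\oplus V^j)$,
with projectors $e_i$ and $e_j$. Since $[\delta,e_i]\in\fa_{-m}$, the element
$e_i$ is congruent modulo $\fa_1$ to an element $e$ commuting with $\delta$.
By lifting of idempotents we may take $e^2=e$. The commutant of $\delta$ is a
simple algebra and $e\ne0,1$, so it contains some $X=eX(1-e)\ne0$. Put
$k=\nu(X)$. Then $[b,X]\in\fa_{k-m}$, so $e_iXe_j\in\fa_{k+1}$ by
\eqref{est}. This contradicts $e_iXe_j\equiv X\pmod{\fa_{k+1}}$. Thus
$[\Lambda,n,m,b]$ is semisimple.

Conversely, suppose that $[\Lambda,n,m,\beta]$ is semisimple with $m\ge s$. We
are in case (II), and $\beta\equiv\gamma\pmod{\fa_{-m}}$. Let
$\gamma_i\in F[\beta_i]$ be the restrictions of $\gamma$ to the primary
components of $\beta$. If two of them had the same minimal polynomial, their
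sum would define a simple or null stratum by \eqref{est}, which is excluded.
So $F[\gamma]=\prod F[\gamma_i]$; and, as $\beta$ has a zero block,
$\gamma_i=0$ only if $\beta_i=0$. Minimality of the degree now gives
$F[\gamma_i]=F[\beta_i]$ for all $i$, contrary to $F[\gamma]\ne F[\beta]$.
\end{proof}

\section{A substitute for the Cayley transform}\label{s:log}

Take the standard basis of $V$, made of weight vectors for a split maximal
torus $T_0$. A Chevalley basis of $\fg$ acts on it by integer matrices. We
have $\tr(X_\alpha X_{-\alpha})=2$ or $6$ according as $\alpha$ is long or
short. On the Cartan subalgebra $\{z_1+z_2+z_3=0\}$ the trace form is
$2\sum z_iz_i'$, of discriminant $12$. As $p\ge5$, the trace form is perfect
on the $\fo$-span of the Chevalley basis. Therefore $A=\fg\oplus\fg^\perp$,
and the orthogonal projection $\ell:A\to\fg$ preserves $\mathrm M_8(\fo)$. It
commutes with the adjoint actions of $G$ and $\fg$, and $\ell(1)=0$. In
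particular
\begin{equation}\label{psi}
\psi_Z(h)=\psi(\tr(Z\ell(h)))\qquad(Z\in\fg,\ h\in G).
\end{equation}

\begin{Proposition}\label{log}
The map $\ell$ preserves each $\fa_k$. Let $g\in G$, let $r,r'\ge1$ and let
$X\in\fg\cap\fa_r\cap{}^g\fa_{r'}$. There is $h\in P^r\cap{}^gP^{r'}$ with
\[
\ell(h)=X,\qquad h\equiv1+X\pmod{\fa_{r+1}}.
\]
Every $b\in\fg$ which commutes with $X$ commutes with $h$.
\end{Proposition}

\begin{proof}
After conjugation, $\Lambda$ and $g\Lambda$ lie in the apartment of $T_0$.
Then $\fa_k$ and ${}^g\fa_k$ have the form
$\bigoplus_\chi\fp^{m_\chi}\mathrm M_8(\fo)_\chi$, where $\chi$ runs over the
weights of $T_0$ in $A$. So $\ell$ preserves them.

Put $\fn_k=\fa_{r+k}\cap{}^g\fa_{r'+k}$ for $k\ge0$, so that
$\fn_0\fn_k\subset\fn_{k+1}$. For every $Y\in\fg\cap\fn_k$, the set
$1+Y+\fn_{k+1}$ contains an element $e(Y)$ of $G$. Indeed, by taking products
we may assume that $Y$ is a weight vector. If $Y$ is a root vector, then
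$Y^3=0$ and we take $1+Y+Y^2/2$. If $Y=(z_1,z_2,z_3)$ is in the Cartan
subalgebra, we take the element of $T_0$ whose first two coordinates are
$1+z_1$ and $1+z_2$.

Start with $h=1$ and $k=0$. If $Y=X-\ell(h)$ lies in $\fn_k$, replace $h$ by
$h\,e(Y)\in h+Y+\fn_{k+1}$. This raises $k$ by one, and the limit is the
required element.

Finally, let $[b,X]=0$ and put $Y=b-{}^hb\in\fg$. Then
$\ell(Yh)=\ell([b,h])=[b,X]=0$. So $Y=-\ell(Y(h-1))$, and comparing valuations
gives $Y=0$.
\end{proof}

From now on $M$ denotes a group $G_d$, where $d\in\fg$ is zero or good. We put
$M^k=M\cap P^k$, $\fm=\fg\cap A_d$ and $\fm_k=\fm\cap\fa_k$. If $X\in\fm$, the
element $h$ of Proposition \ref{log} lies in $M$.

\begin{Corollary}\label{dual}
Let $g\in M$, $Z\in\fm$ and $r,r'\ge1$. If $\psi_Z=1$ on $M^r\cap{}^gM^{r'}$,
then $Z\in\fm_{1-r}+{}^g\fm_{1-r'}$.
\end{Corollary}

\begin{proof}
The orthogonal projection of $A$ onto $\fm$ is $\ell$ or $\ell\pi_d$. It
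preserves the filtration, so the dual of $\fm_k$ in $\fm$ is $\fm_{1-k}$. By
\eqref{psi} and Proposition \ref{log}, $Z$ lies in the dual of
$\fm_r\cap{}^g\fm_{r'}$, which is the sum of the duals.
\end{proof}

\section{Semisimple characters and their intertwining}\label{s:char}

\subsection{Semisimple characters}

For $t\ge1$ put $t^+=\lfloor t/2\rfloor+1$ and $t^-=\lceil t/2\rceil$, so that
$t^++t^-=t+1$.

Stevens attaches to our stratum compact open subgroups
$\tH^1\subset\tJ^1\subset\tJ$ of $A^\times$, and a set of \emph{semisimple
characters} $\tilde\theta$ of $\tH^1$. The group $\tJ$ normalises $\tJ^1$,
$\tH^1$ and $\tilde\theta$ \cite[\S3]{S1}. If $\beta=0$, then
$\tH^1=\tJ^1=\tP^1$, $\tJ=\tP$ and $\tilde\theta=1$. Otherwise the definitions
are inductive. One takes the least $m$ for which $[\Lambda,n,m,\beta]$ is not
semisimple, and passes to any equivalent semisimple stratum whose element
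preserves the primary components of $\beta$ \cite[\S3.2]{S1}. By Lemma
\ref{crit} we may pass from $\beta$ to $\gamma$ with $m=s$, and in case (II)
from $\gamma$ to $0$ with $m=n$. The definitions then give
\begin{gather}
\tH^1=\tP^1_\beta\,\tP^{s^+}_\gamma\tP^{n^+},\qquad
\tJ^1=\tP^1_\beta\,\tP^{s^-}_\gamma\tP^{n^-},\qquad
\tJ=\tP_\beta\,\tJ^1,\label{groups}\\
\tilde\theta=\psi_\beta\ \text{ on }\tP^{n^+},\qquad
\tilde\theta=\phi\,\psi_c\ \text{ on }\tP^{s^+}_\gamma.\label{chars}
\end{gather}
Here $\phi$ is a character of $A_\gamma^\times$, which factors through the
determinants of the simple factors of $A_\gamma$
\cite[Definition 3.13]{S1}.

We fix any such $\tilde\theta$, and let $\theta$ be its restriction to
$H^1=\tH^1\cap G$. The groups $H^1$, $J^1$, $J$ are those written with a bar
in \cite{BB}, and every semisimple character of $G$ in the sense of
\cite[\S3.1]{BB} is by definition such a restriction. Note that $J^1/H^1$ is
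abelian, by \eqref{groups}.

\subsection{Intertwining}

\begin{Lemma}\label{howe}
Let $b\in\fm$ be good of level $t\ge1$, and let $b'\in b+\fm_{1-t}$ commute
with $b$. If $g\in M$ intertwines the character $\psi_{b'}$ of $M^{t^+}$, then
$g\in M^{t^-}M_b\,M^{t^-}$.
\end{Lemma}

\begin{proof}
Corollary \ref{dual}, applied to $b'-{}^gb'$, gives $Y,Z\in b'+\fm_{t^--t}$
with $Y={}^gZ$.

We have $Z\in b+\fm_{1-t}$ and $Z-\pi_bZ\in\fm_{k-t}$, with $k=t^-$. Put
$X=\sigma_b(Z-\pi_bZ)\in\fm_k$. By Proposition \ref{log} there is $h\in M^k$
with $h\equiv1+X\pmod{\fa_{k+1}}$. Then
\[
{}^hZ\equiv Z-[b,X]=\pi_bZ\pmod{\fa_{k+1-t}},
\]
so ${}^hZ$ satisfies the same conditions with $k+1$ in place of $k$. In the
limit, an element of $M^{t^-}$ conjugates $Z$ into $b+(A_b\cap\fa_{1-t})$. The
same is true of $Y$.

After changing $g$ in its double coset, we thus have $(b+Y')g=g(b+Z')$ with
$Y',Z'\in A_b\cap\fa_{1-t}$. Since $\pi_b$ is a map of $A_b$-bimodules, the
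matrix $g'=g-\pi_bg$ satisfies the same equation. Hence
\[
g'=\sigma_b[b,g']=\sigma_b(g'Z'-Y'g').
\]
Comparing valuations gives $g'=0$, that is, $g\in M_b$.
\end{proof}

\begin{Proposition}\label{inter}
Put $J'=P^{s^-}_\gamma P^{n^-}$, or $J'=1$ if $\beta=0$. The intertwining of
$\theta$ in $G$ is contained in $J'G_\beta J'$. Moreover $J=P_\beta J'$ and
$J^1=P^1_\beta J'$, so that $J/J^1\simeq P_\beta/P^1_\beta$.
\end{Proposition}

\begin{proof}
We may assume $\beta\neq0$. Let $g$ intertwine $\theta$. In case (II), Lemma
\ref{howe} with $M=G$, $b=\gamma$, $b'=\beta$ gives
$g\in P^{n^-}G_\gamma P^{n^-}$. As $J'$ normalises $\theta$, we may assume in
both cases that $g\in G_\gamma$. Then $g$ fixes $\phi$, so by \eqref{chars} it
intertwines $\psi_c$ on $P_\gamma^{s^+}$. Lemma \ref{howe} with $M=G_\gamma$,
$b=b'=c$ gives $g\in J'G_\beta J'$. The other assertions follow, since $J$
intertwines $\theta$ and $P_\beta$ normalises $J'$.
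\end{proof}

\subsection{Heisenberg representations}

Let $b\in\fm$ be good of even level $2k>0$. For $j=1+X$ and $h=1+Y$ in $M^k$
we have $(j,h)\equiv1+[X,Y]\pmod{\fa_{2k+1}}$ and
$\tr(b[X,Y])=\tr([b,X]Y)$. So the element $Z=b-{}^jb=[b,X]j^{-1}$ of $\fm$
satisfies
\begin{equation}\label{comm}
Z\equiv[b,X]\pmod{\fa_{1-k}},\qquad
\psi_b((j,h))=\psi_Z(h)\quad(h\in M^k).
\end{equation}

\begin{Proposition}\label{eta}
There is a unique irreducible representation $\eta$ of $J^1$ containing
$\theta$.
\end{Proposition}

\begin{proof}
We may assume $\beta\ne0$. By the Stone--von Neumann theorem, it suffices to
show that the form $\theta((j,h))$ on $J^1/H^1$ is non-degenerate. This group
is generated by the images of the groups $M^{t^-}$, for
$(M,b,t)=(G_\gamma,c,s)$ and, in case (II), $(M,b,t)=(G,\gamma,n)$.

In case (II) the two images are orthogonal. Indeed, for $j\in P^{s^-}_\gamma$
and $h\in P^{n^-}$, the commutator $(j,h)$ lies in $P^{n^+}\cap P^{s+1}$, where
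$\theta=\psi_\gamma$. It is congruent to $1+{}^jh-h$ modulo $\fa_{n+1}$, and
$\tr(\gamma({}^jh-h))=0$.

If $t$ is odd, the image of $M^{t^-}$ is trivial. If $t=2k$, the form on $M^k$
is $\psi_b((j,h))$, by \eqref{chars}. For $j=1+X$ in its radical,
\eqref{comm} and Corollary \ref{dual} give $[b,X]\in\fa_{1-k}$. Hence
$X\equiv\pi_bX\pmod{\fa_{k+1}}$, and $j\in H^1$ by \eqref{groups}.
\end{proof}

\begin{Lemma}\label{eigen}
Assume that $\beta$ is zero or good, and let $g\in G_\beta$. Let $\cE$ be the
subspace of $\eta$ on which $N=J^1\cap{}^gH^1$ acts by ${}^g\theta$. Then
$\cE$ is zero or irreducible under $K=J^1\cap{}^gJ^1$.
\end{Lemma}

\begin{proof}
The group $K$ normalises $N$ and ${}^g\theta$, so it preserves $\cE$. If
$\beta=0$ or $n$ is odd, then $J^1=H^1$ and $\eta$ is a character. So let
$n=2k>0$.

We have $J^1=P^kH^1$, and $H^1$ acts by scalars. By Burnside's theorem, the
operators $\eta(j)$, $j\in P^k$, span $\End_{\mathbb C}(\eta)$. Such an
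operator carries $\cE$ into a different eigenspace of $N$, unless
$\theta((j,h))=1$ for all $h\in N$. So the elements $j$ with this last
property span $\End_{\mathbb C}(\cE)$, and it suffices to show that they lie
in $KH^1$.

Let $j=1+X$ be one of them. Since $N\supset P^k\cap{}^gP^{k+1}$, we get from
\eqref{comm} and Corollary \ref{dual} an element $Z'\in\fg\cap{}^g\fa_{-k}$
congruent to $[\beta,X]$ modulo $\fa_{1-k}$. Put $X'=\sigma_\beta Z'$. As
$\sigma_\beta$ commutes with conjugation by $g$, Lemma \ref{good} gives
\[
X'\in\fg\cap{}^g\fa_k,\qquad X'\equiv X-\pi_\beta X\pmod{\fa_{k+1}}.
\]
In particular $X'\in\fa_k$. Proposition \ref{log} provides
$j'\in P^k\cap{}^gP^k\subset K$ with $j'\equiv1+X'\pmod{\fa_{k+1}}$. Then
$j'^{-1}j\equiv1+\pi_\beta X\pmod{\fa_{k+1}}$, so
$j'^{-1}j\in G\cap\tP^1_\beta\tP^{k+1}=H^1$.
\end{proof}

\section{Types and supercuspidal representations}\label{s:cusp}

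\subsection{Semisimple types}

We first recall why the hypotheses of the theorem make sense. For $\beta=0$,
the group $P$ is a parahoric subgroup of $G$, with pro-unipotent radical
$P^1$. For $\beta\ne0$, let $S$ be the largest subtorus of $T$ killed by the
roots which vanish at $\beta$. By (R1), the weight spaces of $S$ in
$V\otimes\overline F$ are the eigenspaces of $\beta$. So $G_\beta$ is the
centraliser of $S$. It is connected and reductive, it has at most one pair of
roots, and it is a torus in case (II). It becomes a Levi subgroup over the
splitting field of $T$, which is tame because its degree divides $12$. Over
that field the eigenprojectors of $\gamma$ and $c$ preserve $\Lambda$, by
Lagrange interpolation, so the weight spaces of $S$ split $\Lambda$. Thus
$\Lambda$ lies in the building of $G_\beta$, and $P_\beta$ is its fixer. The
corresponding parahoric subgroup $P^\circ_\beta$ has pro-unipotent radical
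$G_\beta\cap P^1=P^1_\beta$. For these standard properties of tame twisted
Levi subgroups, see \cite[\S2]{Y} and \cite[Chapters 9, 12 and 14]{KP}.

\begin{Proposition}\label{kappa}
The representation $\eta$ extends to $J$.
\end{Proposition}

\begin{proof}
We may assume $\beta\ne0$. By Proposition \ref{eta}, $J$ normalises $\eta$.
It suffices to extend $\eta$ to the preimage of each Sylow subgroup of
$J/J^1$, and this is automatic for primes other than $p$
\cite[(11.31), (8.16)]{I}. The group $P_\beta/P^\circ_\beta$ embeds in the
torsion of the inertia coinvariants of the lattice $\pi_1(G_\beta)$
\cite[Chapter 11]{KP}, so it is killed by $12$. Hence $J/J^1$ has a subgroup
of index prime to $p$ which is trivial, $\mathrm{SL}_2(\mathbb F_q)$ or
$\mathrm{PSL}_2(\mathbb F_q)$. For $p\ge5$ these groups have Schur multiplier
of order at most $2$ \cite[V.25.7]{Hu}. So the obstruction vanishes on a Sylow
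$p$-subgroup.
\end{proof}

Let $\kappa$ be any extension of $\eta$ to $J$. Let $\rho$ be an irreducible
representation of $J/J^1\simeq P_\beta/P^1_\beta$ which is \emph{cuspidal}:
one irreducible component of its restriction to $P_\beta^\circ/P^1_\beta$ is
cuspidal, and hence all are. Put $\lambda=\kappa\otimes\rho$. Every semisimple
type of \cite[\S4.2]{BB} is such a pair $(J,\lambda)$.

\subsection{Irreducibility of the induced representation}

\begin{Theorem}\label{main}
Assume that $P^\circ_\beta$ is a maximal parahoric subgroup of $G_\beta$, with
normaliser $P_\beta$ in $G_\beta$. Then $\cInd_J^G\lambda$ is irreducible and
supercuspidal.
\end{Theorem}

\begin{proof}
As $\kappa|_{J^1}$ and $\rho$ are irreducible, so is $\lambda$. It therefore
suffices to show that every $g\in G$ which intertwines $\lambda$ lies in $J$
\cite[\S1]{C}. The restriction of $\lambda$ to $H^1$ is a multiple of
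$\theta$, so by Proposition \ref{inter} we may assume $g\in G_\beta$.

Suppose that $g\notin P_\beta$. Then $g$ does not normalise $P^\circ_\beta$.
So $G_\beta$ is not a torus, and $\beta$ is zero or good. Take $N$, $K$, $\cE$
as in Lemma \ref{eigen}, and put
\[
Q=J\cap{}^gJ,\qquad U=J\cap{}^gH^1 .
\]
The group $Q$ normalises $N$, $K$, $U$ and ${}^g\theta$. So it preserves $\cE$
in $\kappa$, and $(Q,U)\subset U\cap\ker{}^g\theta$. In particular
$(K,U)\subset N\cap\ker{}^g\theta$ acts trivially on $\cE$. By Lemma
\ref{eigen} and Schur's lemma, $U$ acts on $\cE$ by scalars. Hence $(Q,U)$
acts trivially on $\cE$.

Since $g$ intertwines $\lambda$, there is a non-zero vector $w$ of $\lambda$
on which $U$ acts by ${}^g\theta$. It is fixed by $(Q,U)$. It lies in
$\cE\otimes\rho$, because $\rho$ is trivial on $N$. Therefore \emph{$\rho$ has
a non-zero vector fixed by $(Q,U)$.}

We finish as in level zero \cite{M}. In the reduced building of $G_\beta$, let
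$x$ be the vertex attached to $P^\circ_\beta$, and choose an apartment
containing $x$ and $gx\neq x$. Consider the affine roots $a$ with $a(x)=0$ and
$a(gx)>0$; there are some, as $x$ is a vertex. Their root groups lie in
$P^\circ_\beta\cap{}^gP^1_\beta\subset U$. Their images generate the unipotent
radical of a proper parabolic subgroup of $P^\circ_\beta/P^1_\beta$.

This finite reductive group has split derived group, since $G_\beta$ is split
or has at most one pair of roots. So each of these images is a root subgroup
$u_a(\mathbb F_q)$. For $z\in\mathbb F_q^\times$, the element $a^\vee(z)$
lifts to the bounded part of the split torus of the apartment, which lies in
$Q$. We have
\[
(a^\vee(z),u_a(y))=u_a((z^2-1)y)\qquad(y\in\mathbb F_q),
\]
and we can take $z^2\ne1$ because $q\ge5$. So the image of $(Q,U)$ contains
the whole unipotent radical. This contradicts the cuspidality of $\rho$.
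\end{proof}

\end{document}
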